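# Superfluidity at Arbitrarily Strong Repulsion in Three-Component Fermionic Lattice Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-filled three-component Hubbard model is studied in dynamical mean-field theory for a Lorentzian density of states of half-width $D$, with the impurity problem treated exactly. We prove that there is an absolute constant $K$ such that an $s$-wave superfluid solution exists at low temperatures whenever $U'\ge U+KD$, however large the repulsion $U$ between the paired colors is. Its grand potential lies below that of the unique normal solution. The proof rests on an exact pairing criterion: the normal state is unstable once its charge susceptibility at the first Matsubara frequency exceeds three times its spin susceptibility.

## I. Introduction

Ultracold Fermi gases with three internal states, or colors [1], allow pairing mechanisms that two-component systems lack. If colors 1 and 2 repel each other with strength $U$ and repel color 3 more strongly, with strength $U'$, a lattice site prefers to hold either the pair 12 or a single fermion of color 3. This produces the paired Mott state [2]. Inaba and Suga found that fluctuations of color 3 can also drive an $s$-wave superfluid (SF) state [3].

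Okanami, Takemori, and Koga confirmed this state by quantum Monte Carlo calculations in dynamical mean-field theory (DMFT) with a semicircular band [4]. At $T/D=0.015$, with $D$ the half bandwidth, their SF region ends near $(U,U')=(1.9D,\,2.9D)$. They suggested that at lower temperatures it continues to $U'\gtrsim U\gg D$. Later studies addressed the pairing symmetry, two-band analogues [5], and the competing density wave [6]. Recently, Lin, Sun, and Wú reported numerical evidence for pairing with strongly repulsive mediating colors and a comparatively small repulsion within the pair [7]. These results are numerical or approximate. To our knowledge, none controls the regime in which all the repulsions are large and nearly equal.

Here we prove superfluidity in that regime for the Lorentzian density of states, a standard case of DMFT [8,9]. The theorem covers every $U$, requires only that $U'-U$ exceed a fixed multiple of $D$, and uses no Fermi-liquid assumption. For the semicircular band, the strong-coupling question remains open.

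Several ingredients have precedents. The impurity Coulomb gas goes back to Anderson and Yuval [10], and Si and Kotliar applied it to Lorentzian DMFT [11]. Frozen impurity doublets occur in the attractive SU($N$) and spin-valley Anderson models [12,13], and Ref. [13] suggests that their fluctuations may cause pairing on a lattice. Our gauge identity is a finite version of the wide-band Ward identities [14]. We use it in the manner of McBryan and Spencer [15], and we optimize over baths as in Ref. [16].

Section II sets up the equations and states the theorem. Section III estimates the susceptibilities of the paramagnetic state, and Sec. IV derives the SF solution from them. Section V concludes.

## II. Model and Method

The half-filled model of Ref. [4] is

$$
H=-\sum_{ij\alpha}t_{ij}c^\dagger_{i\alpha}c_{j\alpha}+\sum_iH_{\rm int}(n_i),\qquad
H_{\rm int}=U(n_1-\tfrac12)(n_2-\tfrac12)+U'(n_3-\tfrac12)s,
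\tag{1}
$$

with $U'\ge0$. The charge and spin of colors 1 and 2 are $s=n_1+n_2-1$ and $d=n_1-n_2$. As in Ref. [4], we consider translation-invariant solutions. All three colors have the density of states

$$
\rho(\epsilon)=\frac{D/\pi}{\epsilon^2+D^2}.
$$

Throughout, $\beta=1/T$, $\omega$ and $\nu$ are fermionic and bosonic Matsubara frequencies, and $\nu_1=2\pi T$. We put $\ell=1/(|U|+U')$, so that $|H_{\rm int}|\le1/\ell$. The letters $c$ and $C$ denote positive absolute constants.

**Self-consistency.** For the impurity spinor $(f_1,f_2^\dagger)$, the DMFT equations are

$$
\hat G=\int\!d\epsilon\,\rho(\epsilon)(\hat\zeta-\epsilon\sigma_z)^{-1}=(\hat\zeta-\hat\Gamma)^{-1},\qquad\hat\zeta=i\omega-\hat\Sigma .
$$

For $\omega>0$ and $\hat\zeta=i|\zeta|e^{-i\theta\sigma_x}$, the integral gives $\hat G^{-1}=i(|\zeta|+D)e^{-i\theta\sigma_x}$. The hybridization is therefore

$$
\hat\Gamma(i\omega)=-iD\,e^{-i\theta(\omega)\sigma_x}.
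\tag{2}
$$

An unpaired color has $\Gamma=-iD\,{\rm sgn}\,\omega$, whatever its self-energy. Hence the normal solution is unique, and it is $\theta=0$.

Let $\mathcal S$ be the set of functions $r$ that are analytic in the upper half-plane, real on the imaginary axis, and bounded by 1. We set $\tan[\theta(\omega)/2]=r(i\omega)$. The eigenvalues $-iD(1\mp ir)/(1\pm ir)$ of $\hat\Gamma$ then have nonpositive imaginary parts, so the bath is causal. It is a limit of finite baths, which correspond to finite Blaschke products.

The impurity problem is invariant under $SU(2)$ rotations of colors 1 and 2, and under $f_1\leftrightarrow f_2^\dagger$, $f_3\to f_3^\dagger$. These symmetries give half filling and $\hat G=-i|G|e^{i\theta_G\sigma_x}$ with $|\theta_G|<\pi/2$. Self-consistency is equivalent to

$$
\theta_G(\omega)=\theta(\omega).
\tag{3}
$$

Indeed, Eq. (3) implies $\hat\zeta=i(|G|^{-1}-D)e^{-i\theta\sigma_x}$, and the coefficient is positive because ${\rm Im}\,\hat\Sigma\le0$ [17].

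Since $\int d\epsilon\,\rho\ln(|\zeta|^2+\epsilon^2)=2\ln(|\zeta|+D)$, the lattice correction to the impurity grand potential [8] vanishes. Thus $\Omega=-T\ln Z+{\rm const}$ for a solution, where

$$
\frac{Z[\theta]}{Z[0]}=\prod_{\omega>0}\left[\frac{\omega^2+D^2+2D\omega\cos\theta}{(\omega+D)^2}\right]^2\frac{Z_{\rm int}[\theta]}{Z_{\rm int}[0]}.
\tag{4}
$$

Here $Z_{\rm int}$ is the noninteracting average of the time-ordered exponential of $-\int H_{\rm int}$. It obeys $|\ln Z_{\rm int}|\le\beta/\ell$.

**Theorem.** *There is an absolute constant $K$ with the following property. If*

$$
\delta\equiv U'-\max(U,0)\ge KD,
\tag{5}
$$

*then there is $T_0(U,U',D)>0$ such that $Z$ attains its maximum on $\mathcal S$ for every $0<T<T_0$. Each maximizer solves the DMFT equations, has a nonzero anomalous Green's function, and has a strictly lower grand potential than the normal solution.*

**Limits.** At fixed $T$, the bare propagator differs from that of an isolated site by a summable sequence $O(\omega^{-2})$. The determinant bound of Ref. [18] then bounds every $k\times k$ Wick determinant by ${\rm const}^k$. The expansions in $H_{\rm int}$ and in bounded sources therefore converge absolutely and are analytic in this sequence. This justifies the limits from finite baths and from discrete time, which are always taken at fixed $T$.

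For finite baths, the Trotter formula and Hölder's inequality for traces give

$$
\Big|\Big\langle T_\tau\prod_jA_j(\tau_j)\,e^{\int v(\tau)O(\tau)d\tau}\Big\rangle\Big|
\le\prod_j\|A_j\|\,\exp\!\int_0^\beta\! p_O({\rm Re}\,v(\tau))\,d\tau ,
\tag{6}
$$

where $O$ is a real function of the occupations and $p_O(v)=T\ln\langle e^{v\int_0^\beta O}\rangle$.

**Path representation.** For $\theta=0$, divide the time circle into $2N$ cells of length $a$. Cell $i$ lies between the sites $\tau_i=ia$ and $\tau_{i+1}$. Put $\bar f$ on even sites $p$ and $f$ on odd sites $q$, and give each color the action

$$
\sum_p\bar f_p(f_{p+1}-f_{p-1})+4a^2\sum_{p,q}\bar f_p\Gamma(\tau_p-\tau_q)f_q,\qquad
\Gamma(\tau)=-\frac{DT}{\sin\pi T\tau}.
$$

Its Fourier kernel is $-i[\sin(\omega a)/a+D\,{\rm sgn}\,\omega]$, which has the correct limit as $a\to0$.

Expanding in $\Gamma$ gives a sum over paths $n_i\in\{0,1\}$ that jump up only at even sites and down only at odd sites. A path with $2k$ jumps has weight $(4a^2DT)^k|\det[1/\sin\pi T(\tau_p-\tau_q)]|$. Cauchy's determinant formula and two summations by parts turn this into $e^{-E(n)}$, with

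$$
E(n)=\sum_{i<j}J_{j-i}(n_i-n_j)^2,\qquad
J_m=-\frac12\ln\!\Big[1-\frac{\sin^2(\pi/2N)}{\sin^2(\pi m/2N)}\Big]\ge\frac1{2m^2}
\tag{7}
$$

for $2\le m\le2N-2$. The nearest-neighbor coupling contains the jump fugacity and is positive for small $a$. A path with only two jumps has

$$
E\le\ln(\beta/4a^2D).
\tag{8}
$$

Multiplying the three weights by $e^{-a\sum_iH_{\rm int}(n_i)}$ defines a probability measure. The joint law of finitely many time averages converges as $a\to0$, because their moments do.

**Gauge identity.** Let $R(\tau)$ be smooth, periodic, and nonzero, and let $h=R'/R$. On a path, $e^{\int hn}$ supplies a factor $R$ at each annihilation and $R^{-1}$ at each creation. Hence, for any one color and any insertion $A$,

$$
\langle e^{\int hn}A\rangle=\langle e^{-\bar fQf}A_R\rangle,\qquad Q=R^{-1}\Gamma R-\Gamma .
\tag{9}
$$

Here $A_R$ is obtained from $A$ by $f\to Rf$ and $\bar f\to R^{-1}\bar f$. The useful choice is

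$$
R(\tau)=\frac{\sin\pi T(\tau-z)}{\sin\pi T(\tau-w)},\qquad
Q(\tau,\tau')=\frac D\pi\,\frac{\sin\pi T(z-w)}{\pi T}\,u_z(\tau)u_w(\tau'),
\tag{10}
$$

with nonreal $z,w$ and

$$
u_z(\tau)=\frac{\pi T}{\sin\pi T(\tau-z)}=\pm2\pi iT\sum_{\omega>0}e^{\mp i\omega(\tau-z)}\qquad(\pm{\rm Im}\,z>0).
$$

This $Q$ has rank one, so $e^{-\bar fQf}=1-\bar fQf$.

## III. Low-temperature properties in the paramagnetic state

In this section $\theta=0$ and $T\le D$. For a path observable $O$, we write

$$
\bar O=T\!\int_0^\beta\! O\,d\tau,\qquad
\tilde O=T\!\int_0^\beta\! O\,e^{i\nu_1\tau}d\tau,\qquad
\chi_O(\nu)=\int_0^\beta\! e^{i\nu\tau}\langle O(\tau)O(0)\rangle\,d\tau .
$$

Thus $\chi_O(0)=\beta\langle\bar O^2\rangle$ and $\chi_O(\nu_1)=\beta\langle|\tilde O|^2\rangle$. By the spectral representation, $\chi_O$ is nonincreasing in $|\nu|$. We shall show that Eq. (5) implies

$$
\chi_s(\nu_1)>3\chi_d(0)\qquad\text{for all sufficiently small }T.
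\tag{11}
$$

**The occupations vary slowly.** Take $z=ix$ and $w=-ix$ in Eq. (10), with $x>0$. Then $h=2\pi iP_x$, where $P_x(\tau)=T\sum_\nu e^{-i\nu\tau-|\nu|x}$ is the Poisson kernel. Define $n_{\alpha,x}=\int P_xn_\alpha\in[0,1]$ and $f(\tau)=\sqrt T\sum_\omega f_\omega e^{-i\omega\tau}$. Equation (9) gives the replacement rule

$$
e^{2\pi in_{\alpha,x}}\ \longleftrightarrow\ 1-4iD\sinh(2\pi Tx)\sum_{\omega,\omega'>0}e^{-(\omega+\omega')x}\bar f_{\alpha\omega}f_{\alpha\omega'} .
\tag{12}
$$

Write $G_\alpha(i\omega)=-ig_\alpha(\omega)$. Causality gives $0\le g_\alpha\le1/(\omega+D)$ for $\omega>0$. For $Dx\le\frac12$ it follows that

$$
1-\langle\cos2\pi n_{\alpha,x}\rangle=4D\sinh(2\pi Tx)\sum_{\omega>0}g_\alpha(\omega)e^{-2\omega x}\le CDx\ln\frac1{Dx}.
$$

Let $\|y\|$ be the distance from $y$ to the nearest integer, and put $\gamma=10^{-12}$. We can then fix $x_1=c_1/D$, with an absolute constant $c_1\le\frac12$, such that

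$$
\langle\|n_{\alpha,x_1}\|\rangle\le\gamma\qquad\text{for all }U,U'.
\tag{13}
$$

**The impurity stays in a doublet.** Let $W=\frac12+(n_3-\frac12)s$. It vanishes on the doublet $\{|12\rangle,|3\rangle\}$ and lies between $\frac12$ and 1 on the other states. Also $|d|\le2W$.

Let $\langle\cdot\rangle_*$ refer to the model with $U'$ replaced by $\max(U,0)$. The actual interaction exceeds that of this reference model by $\delta(W-\frac12)$.

In the reference model the doublet has probability at least $\frac14$. For $U\ge0$, concavity of the free energy in $U$ shows that $|0\rangle$ and $|123\rangle$ together have probability at most $\frac14$. Color symmetry divides the remainder equally among three doublets. For $U<0$, concavity gives $n_1=n_2$ with probability at least $\frac12$, and color 3 is independent.

Let $m_\alpha$ be the integer nearest to $n_{\alpha,x_1}$. The $P_{x_1}$-weighted fraction of time with $n(\tau)\ne m$ is at most $Y=\sum_\alpha\|n_{\alpha,x_1}\|$. By Eq. (13), the event that $m$ lies in the doublet and $Y\le\sqrt\gamma$ has reference probability at least $\frac14-3\gamma-3\sqrt\gamma\ge\frac18$.

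On $I=[-x_1/2,x_1/2]$ we have $P_{x_1}\ge1/(4x_1)$, so $\int_IW\le4x_1\sqrt\gamma$ on this event. Equation (6) now gives

$$
\tfrac18e^{-4\delta x_1\sqrt\gamma}\le\langle e^{-\delta\int_IW}\rangle_*\le\langle e^{-\delta\int_0^\beta W}\rangle_*^{\,x_1/\beta}.
$$

Since $\langle e^{\delta\int_0^\beta W}\rangle=1/\langle e^{-\delta\int_0^\beta W}\rangle_*$, we obtain

$$
p_W(\delta)\le\Big(4\sqrt\gamma+\frac{D\ln8}{c_1\delta}\Big)\delta\le\mu\delta,\qquad\mu=10^{-5},
$$

provided that $K$ is large. Convexity of $p_W$ then yields

$$
\langle W\rangle\le\mu,\qquad p_d(v)\le2\mu|v|\quad\text{for }|v|\le\delta/2 .
\tag{14}
$$

These bounds are uniform in $U$ and $T$.

**The spin susceptibility is bounded.** By $SU(2)$ symmetry, $\langle d(\tau)d(0)\rangle=2\langle A\rangle$, where $A=(\bar f_1f_2)(\tau)\,(\bar f_2f_1)(0)$. Let $0<\tau\le\beta/2$, $x=2/\delta$, and $L=1+\tau/x$. Take $z=ix$ and $w=\tau+ix$ in Eq. (10).

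Apply Eq. (9) to $e^{-\int hd}A$, using $R$ for color 1 and $R^{-1}$ for color 2. This gives

$$
\langle A\rangle=\Big[\frac{R(0)}{R(\tau)}\Big]^2\big\langle e^{-\int hd}(1-\bar f_1Qf_1)(1-\bar f_2Q'f_2)A\big\rangle ,
\tag{15}
$$

where $Q'$ has $z$ and $w$ interchanged. We bound three factors.

(i) We have

$$
\Big|\frac{R(0)}{R(\tau)}\Big|=\frac{\sinh^2\pi Tx}{\sin^2\pi T\tau+\sinh^2\pi Tx}\le CL^{-2}.
$$

(ii) The real field ${\rm Re}\,h=(\ln|R|)'$ has modulus at most $1/x=\delta/2$. Moreover, $L^{-1}\le|R|\le L$, and $|R|$ has one maximum and one minimum per period. Hence $\int|{\rm Re}\,h|\le4\ln L$. By Eqs. (6) and (14), the field costs at most $L^{8\mu}$.

(iii) The rank-one insertions can be written with bounded operators. Represent the bath by modes $b(\epsilon)$ coupled with amplitude $V=\sqrt{D/\pi}$. The operators $\int d\epsilon\,b(\epsilon)/(1\pm ix\epsilon)$ have norm $\sqrt{\pi/x}$.

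Integrating out the bath turns such an operator into $Vf$, filtered by $2\pi/(1+x|\omega|)$ on one sign of $\omega$, up to a phase. A product of two also leaves a free contraction of modulus at most $\pi/x$. The factors $V\int fu_w$ and $V\int\bar fu_z$ have the same form, with the filter $2\pi e^{-x|\omega|}$.

The difference of the two filters, extended by zero to the other half-line, is square integrable together with its derivative. Its time kernel is therefore integrable, with a norm that is independent of $x$ by scaling. Antiperiodization does not increase this norm.

Each of the two factors is thus a bath operator of norm $\sqrt{\pi/x}$ plus a time integral of impurity operators of total norm at most $C\sqrt D$. In Eq. (6), each bracket of Eq. (15) then costs at most $1+C\tau(1/x+D)\le CL$.

Combining (i)–(iii) gives $|\langle d(\tau)d(0)\rangle|\le CL^{-2+8\mu}$. Therefore

$$
\chi_d(0)\le C/\delta .
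\tag{16}
$$

**A small charge susceptibility would freeze the doublet.** Suppose that Eq. (11) fails at some $T$. For $\nu\ne0$ we then have $\chi_{n_1}(\nu)=[\chi_s(\nu)+\chi_d(\nu)]/4\le C/\delta$. Hence

$$
\langle(n_{1,x_1}-\bar n_1)^2\rangle=T\sum_{\nu\ne0}\chi_{n_1}(\nu)e^{-2|\nu|x_1}\le\frac{C}{c_1K}.
$$

A path differs from one fixed doublet state for a fraction of time at most $\|\bar n_1\|+2\bar W$. By Eqs. (13) and (14), the mean of this fraction is below $10^{-4}$ when $K$ is large. This is the last condition on $K$.

Call a cell a *defect* if $(n_1,n_2,n_3)\ne(1,1,0)$ there. Markov's inequality and particle-hole symmetry show that the event

$$
\mathcal F=\{\text{defects occupy less than }10^{-3}\text{ of the circle}\}
$$

has probability at least $0.45$.

Defects cannot be too rare either. A free level at energy $\lambda>0$ has occupation at least $(2\pi)^{-1}\arctan(D/\lambda)$ at any temperature. Since $|H_{\rm int}|\le1/\ell$,

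$$
p_{n_1}(-\lambda)\le\frac2\ell-\frac1{2\pi}\int_0^\lambda\arctan\frac D{\lambda'}\,d\lambda' .
$$

The integral diverges as $\lambda\to\infty$. Fix $\lambda$, independently of $T$, so that the right side is at most $-D$, and put $\eta=D/(2\lambda)$. By Eq. (6), the average of $n_1$ over an interval $I$ is at most $\eta$ with probability at most $e^{-D|I|/2}$. The same holds for $1-n_1$.

Divide the circle into $M=\lfloor\sqrt{D\beta}\rfloor$ equal intervals. Let $\mathcal G$ be the event that all $M$ averages of $n_1$ lie in $(\eta,1-\eta)$. For large $\beta$ and small $a$, the event $\mathcal F\cap\mathcal G$ has probability at least $\frac14$.

**Flips of all three colors give a contradiction.** Take a path in $\mathcal F\cap\mathcal G$. Call a site *good* if, for every $m$, each run of $m$ cells beginning or ending at it contains fewer than $m/4$ defects. The one-sided maximal inequality [19] bounds the fraction of other sites by eight times the defect fraction, hence by $0.008$.

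Cut the arcs $[0,\beta/8]$ and $[\beta/2,5\beta/8]$ into windows of length $\ell$. At least half of the windows in each arc contain $\ell/(5a)$ or more good sites of each parity. Choose one such window in each arc.

For each color, choose a good site $p$ in the first window and a good site $q$ in the second. Take their parities so that the color may leave its value in $(1,1,0)$ at $p$ and return to it at $q$. The total number of choices is at least

$$
c\,(\beta/\ell)^2(\ell/a)^6 .
\tag{17}
$$

For each color, define a new path by

$$
n_i'=1-n_{i-1}\quad(p\le i<q),\qquad n_i'=n_i\quad\text{otherwise}.
$$

The four cells on either side of a good site contain no defects. Thus $n'$ has the required jumps at $p$ and $q$. The shift by one cell gives the reversed interior jumps their allowed parity. The map has three further properties.

(i) *It is injective in the path and the chosen sites.* Suppose that $n'$ arose with two left endpoints $p<\tilde p$. Goodness of $p$ says that most cells of $n'$ in $[p,\tilde p)$ carry the flipped value. Goodness of $\tilde p$ says that most carry the unflipped value. This is impossible, and the same argument applies to $q$. Once the endpoints are known, $n$ is recovered from $n'$.

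(ii) *Its cost is controlled.* The interaction is invariant under flipping all three colors. Its time integral therefore changes only through the two windows and the shift, and by at most $C$.

In Eq. (7), the new interior pairs reproduce the old pairs within $[p-1,q-1)$, and exterior pairs are unchanged. The new pairs across the endpoints cost at most the right side of Eq. (8). Hence

$$
E(n')\le E(n)+\ln(\beta/4a^2D)-E_\times .
$$

Here $E_\times\ge0$ is the old energy of pairs with one cell in $[p,q)$ and the other outside $[p-1,q)$.

For color 1, take the $k$th interval of $\mathcal G$ to the right of the one containing cell $p$, and the $l$th to the left of the one containing cell $p-1$. At least a fraction $\eta$ of the pairs of cells between them have unequal occupations. By Eq. (7),

$$
E_\times\ge\sum_{k,l=1}^{\lfloor M/4\rfloor}\frac{\eta}{2(k+l+2)^2}\ge\frac\eta4\ln(D\beta)-C .
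$$

The ratio of the new weight to the old weight is therefore at least

$$
c\,(a^2D/\beta)^3(D\beta)^{\eta/4}.
\tag{18}
$$

(iii) *Its image has $|\tilde s|\ge\frac12$.* Apart from defects and the windows, the new path has $s=-1$ on an arc of length between $3\beta/8$ and $5\beta/8$, and $s=1$ elsewhere. Such a step profile has $|\tilde s|\ge(2/\pi)\sin(3\pi/8)>0.58$.

Multiply Eqs. (17) and (18) and sum over $\mathcal F\cap\mathcal G$. The powers of $a$ cancel, and the limit $a\to0$ gives

$$
\chi_s(\nu_1)=\beta\langle|\tilde s|^2\rangle\ge c\,D^3\ell^4(D\beta)^{\eta/4}.
\tag{19}
$$

For large $\beta$, this contradicts the assumption $\chi_s(\nu_1)\le3\chi_d(0)\le C/\delta$. Equation (11) is proved.

## IV. Stability of the superfluid state

**An exact pairing criterion.** Let $\theta=\theta_0$ at $\omega=\pi T$, and let $\theta=0$ at all higher frequencies. Label the frequencies $\pm\pi T$ by $\pm$, and put

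$$
g=g_1(\pi T),\qquad X_\alpha^{jk}=f_{\alpha j}\bar f_{\alpha k}\quad(j,k=\pm).
$$

In Eq. (2), the normal hybridization decreases by $D\theta_0^2/2$. The anomalous hybridization $D\theta_0$ couples to $f_{2-}f_{1+}+f_{2+}f_{1-}$ and its conjugate. Therefore

$$
\ln\frac{Z[\theta]}{Z[0]}=\theta_0^2\Big[-2Dg+D^2\sum_{j,k}\langle X_1^{jk}X_2^{-j,-k}\rangle\Big]+O(\theta_0^4).
\tag{20}
$$

The gauge identity expresses all four terms through densities. The limit $x\to\infty$ of Eq. (12), and the same limit with $R^{-1}$, give

$$
1\pm2iDX_\alpha^{\pm\pm}\ \longleftrightarrow\ e^{\pm2\pi i\bar n_\alpha}.
$$

Next, expand Eq. (9) to first order in $\lambda$ for $R=\exp(\lambda e^{\pm i\nu_1\tau})$. The commutator of $\Gamma$ with $e^{\pm i\nu_1\tau}$ has only one matrix element. It connects the frequencies $\pi T$ and $-\pi T$ and equals $\pm2iD$. This gives

$$
DX_\alpha^{+-}\ \longleftrightarrow\ \pi\tilde n_\alpha,\qquad
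DX_\alpha^{-+}\ \longleftrightarrow\ \pi\tilde n_\alpha^* .
$$

Each rule is used only once per color, so there are no contact terms.

Since $\langle e^{\pm2\pi i\bar n_\alpha}\rangle=1-2Dg$, the terms with $j=k$ contribute $2Dg-\langle\sin^2\pi\bar d\rangle$ to the bracket in Eq. (20). The terms with $j\ne k$ contribute $2\pi^2{\rm Re}\langle\tilde n_1\tilde n_2^*\rangle$. The terms containing $g$ cancel, and we obtain

$$
\ln\frac{Z[\theta]}{Z[0]}=\theta_0^2\Big\{\frac{\pi^2T}2\big[\chi_s(\nu_1)-\chi_d(\nu_1)\big]-\langle\sin^2\pi\bar d\rangle\Big\}+O(\theta_0^4).
\tag{21}
$$

This identity holds for all $U$, $U'$, and $T$. As a check, for $U=U'=0$ the brace equals $-2\pi TD/(\pi T+D)^2$, in agreement with Eq. (4).

Now $\langle\sin^2\pi\bar d\rangle\le\pi^2T\chi_d(0)$ and $\chi_d(\nu_1)\le\chi_d(0)$. The brace is therefore at least

$$
\frac{\pi^2T}2\big[\chi_s(\nu_1)-3\chi_d(0)\big],
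$$

which is positive by Eq. (11).

To realize this variation with causal baths, take $r(z)=\lambda e^{x(iz+\pi T)}$ with $|\lambda|\le e^{-\pi Tx}$. Then $r\in\mathcal S$ and $r(i\omega)=\lambda e^{-x(\omega-\pi T)}$. As $x\to\infty$, the coefficient of $\lambda^2$ in $\ln Z$ tends to four times the brace in Eq. (21). Fixing a large $x$ and then a small $\lambda$ shows that

$$
\sup_{\mathcal S}Z>Z[0].
\tag{22}
$$

**The self-consistent solution.** The set $\mathcal S$ is convex, and it is compact by Montel's theorem. The factor $Z_{\rm int}$ is continuous on it. The product in Eq. (4) is a decreasing limit of continuous functions, so it is upper semicontinuous. Thus $Z$ has a maximizer $r$. By Eq. (22), its angle is not identically zero. Since $Z>0$ there, Eq. (4) also gives $\sum_{\omega>0}r(i\omega)^2/\omega<\infty$.

It remains to verify Eq. (3). The eigenvalues $G_\pm$ of $\hat G$ are analytic in the upper half-plane and have negative imaginary parts. Consequently $e^{i\theta_G}=(G_+/G_-)^{1/2}$ extends analytically with positive real part. It follows that $r_G=\tan(\theta_G/2)$ belongs to $\mathcal S$.

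Consider the segment $r+t(r_G-r)$, $0\le t\le1$, which lies in $\mathcal S$. Equation (2) gives

$$
\frac{\partial\ln Z}{\partial\theta(\omega)}=4D|G|\sin(\theta_G-\theta).
$$

The anomalous Green's function is $O(\omega^{-2})$, so $r_G=O(1/\omega)$. Together with $\sum r^2/\omega<\infty$, this permits termwise differentiation of Eq. (4):

$$
\frac{d\ln Z}{dt}\Big|_{t=0}=8D\sum_{\omega>0}|G|\,\frac{(r_G-r)\sin(\theta_G-\theta)}{1+r^2}.
$$

Each term is positive unless $\theta_G(\omega)=\theta(\omega)$. At a maximum the sum cannot be positive, so Eq. (3) holds at every frequency.

The anomalous Green's function of this solution is $|G|\sin\theta$, which is not identically zero. Equation (22) gives $\Omega<\Omega_{\rm normal}$. This proves the theorem. ∎

## V. Conclusions

For the Lorentzian density of states, the exact DMFT equations of the half-filled three-component Hubbard model have a low-temperature SF solution throughout the region $U'\ge\max(U,0)+KD$. This solution lies below the normal one in grand potential. The region is connected, includes attractive $U$, and extends to $U\to\infty$ with $U'/U\to1$. For this band, it establishes the superfluidity at $U'\gtrsim U\gg D$ anticipated in Ref. [4].

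The estimates also show why three colors matter. Flipping the doublet over a time of order $\beta$ costs one power of $\beta$ per color and gains two powers from the choice of endpoints. With the factor $\beta$ in the susceptibility, these powers cancel exactly for three colors. Quantum fluctuations supply the additional factor $(D\beta)^{\eta/4}$ in Eq. (19).

The result has definite limits. The constant $K$ is not optimized, and the proof gives only an extremely small $T_0$. It establishes a nonzero anomalous Green's function, but determines neither its equal-time value nor the order of the transition. Density waves, which compete successfully on nested bipartite lattices [6,7], are excluded as in Ref. [4]. Finally, the Lorentzian bath stays metallic at every coupling, whereas a semicircular band admits a paired Mott gap that competes with superfluidity. The strong-coupling question for that band requires a replacement for the rank-one identity (10).
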